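\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cp}{\mathbf{p}}
\newcommand{\cq}{\mathbf{q}}
\newcommand{\ccr}{\mathbf{r}}
\newcommand{\cs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Monsky's Theorem without valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams and Pommersheim showed that Monsky's polynomial relation among the areas in a dissected square can be chosen to survive every deformation of the dissection. Their proof, like Monsky's, constructs a valuation, colors the plane, and applies Sperner's lemma. We give a proof that does none of these things. A telescoping sum and the pigeonhole principle show that half the area of the square is an eigenvalue of a matrix whose entries are integer combinations of the areas of the triangles. The coefficients depend only on the combinatorics of the dissection, and the characteristic polynomial gives the required relation.
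\end{abstract}

\maketitle

\section{Introduction}

Monsky's 1970 paper on cutting up a square contains the following result.

\begin{thm*}[Monsky \cite{monsky}]
If triangles of areas $a_1,\dots,a_n$ dissect the unit square, then $2f(a_1,\dots,a_n)=1$ for some polynomial $f$ with integer coefficients.
\end{thm*}

When the areas are all equal this puts $1/2$ in $\Z[1/n]$, and so $n$ is even.

Monsky's $f$ belongs to a single dissection, and it may stop working when the vertices move. The main theorem of Abrams and Pommersheim \cite{AP}, stated there as Theorems Monsky+ and Monsky++, removes this defect. One homogeneous $f$ serves for all dissections with the same combinatorics, even if the square becomes a parallelogram and some triangles collapse or turn over. Our purpose is to give a short and elementary proof of that theorem.

\begin{example}\label{ex:1}
Join a point $(x,y)$ to the four corners of the unit square, as in Figure \ref{fig:1}. Wherever the point is, the signed areas of $\Delta_1$ and $\Delta_3$ add up to $1/2$, so $f=A_1+A_3$ survives deformation. If the point happens to be the center then $f=2A_1$ also satisfies Monsky's theorem, but it fails as soon as the point is raised.
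\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\draw (0,0) rectangle (5,5);
\draw (0,0)--(2,3)--(5,0) (5,5)--(2,3)--(0,5);
\fill (2,3) circle (2.5pt);
\node at (2.3,1) {$\Delta_1$};
\node at (4,2.7) {$\Delta_2$};
\node at (2.3,4.3) {$\Delta_3$};
\node at (.75,2.7) {$\Delta_4$};
\node[below left] at (0,0) {$\cp$};
\node[below right] at (5,0) {$\cq$};
\node[above right] at (5,5) {$\ccr$};
\node[above left] at (0,5) {$\cs$};
\end{tikzpicture}
\caption{One interior vertex.}\label{fig:1}
\end{figure}

Monsky, building on Thomas \cite{thomas}, used a valuation to color the plane with three colors and then applied Sperner's lemma. The proof in \cite{AP} does the same over a function field, after producing the valuation from Krull's principal ideal theorem and the Mori--Nagata theorem. The shortest earlier proof known to us is in the sequel \cite{APint}. It gets the valuation from the valuative criterion for integrality, and keeps the coloring and Sperner's lemma. Rudenko \cite{rudenko} introduced a different approach to equidissections, through flows on trivalent graphs, and Krachun \cite{krachun} has recently developed it into a proof of Stein's conjecture. That approach avoids the coloring but still rests on a valuation.

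The present proof has three steps.
\begin{enumerate}
\item A sum over the triangles telescopes. This expresses the elementary symmetric functions of the $x$-coordinates in terms of the areas.
\item The pigeonhole principle extends these expressions to a finite set of monomials. The result is a square system of linear equations with a nonzero solution.
\item The determinant of the system vanishes, and this is Monsky's relation.
\end{enumerate}
Nothing beyond determinants is assumed, and the argument is a recipe for computing $f$.

The ingredients have precedents. For real triangles, the sum in the first step computes a Fantappi\`e transform, by a known formula \cite[Corollary 3]{GPSS}. The second step is a leading-term argument of a kind familiar from symmetric functions (compare the descent monomials of \cite{garsia}). It plays the role of Kronecker's valuation-free form of Gauss's lemma \cite{edwards}. The third is the usual determinant trick \cite[Proposition 2.4]{AM}. We have not seen these ideas applied to Monsky's theorem, and we know of no earlier proof, even of the equidissection statement, that avoids valuations.

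Section \ref{sec:tri} recalls the definitions. The proof occupies Sections \ref{sec:area} and \ref{sec:+}, and the rest of Section \ref{sec:monsky} treats constraints, dissections and trapezoids. The last two sections are not needed for the main theorem. They give brief proofs of two companion results of \cite{AP}: the irreducibility of the deformation space, and the mod 2 theorem.

\section{Constrained triangulations}\label{sec:tri}

The terminology is that of \cite{AP}. A \emph{triangulation} $T$ of a square is an oriented simplicial disk with four boundary vertices, the \emph{corners} $\cp,\cq,\ccr,\cs$, in this order. We call the interior vertices $1,\dots,k$ and the oriented triangles $\Delta_1,\dots,\Delta_n$. Write $uv=-vu$ for an oriented edge, and $\partial(uvw)=uv+vw+wu$. Interior edges cancel in pairs, so
\begin{equation}\label{eq:boundary}
\sum_j\partial\Delta_j=\cp\cq+\cq\ccr+\ccr\cs+\cs\cp.
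\end{equation}
Sections \ref{sec:area} and \ref{sec:monsky} use nothing about $T$ except \eqref{eq:boundary} and the fact that each triangle has three distinct vertices.

\begin{defn}
A \emph{constrained triangulation} $\T=(T,\CC)$ is a triangulation together with a set $\CC$ of \emph{constraints}. Each constraint is the vertex set of a family of triangles that is connected in the dual graph, and these families are disjoint. A triangle is \emph{dead} if some constraint contains its three vertices, and \emph{living} otherwise. If $\CC$ is empty then $\T$ is \emph{honest}.

A \emph{drawing} of $\T$ over a field $F$ of characteristic zero assigns a point $\rho(v)\in F^2$ to each vertex, so that each constraint lies on a line and $\rho(\cp)+\rho(\ccr)=\rho(\cq)+\rho(\cs)$.
\end{defn}

\section{Area of a triangle}\label{sec:area}

The signed area of a triangle $uvw$ is given by
\begin{equation}\label{eq:area}
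2\Area(uvw)=x_w(y_u-y_v)+x_u(y_v-y_w)+x_v(y_w-y_u).
\end{equation}
In this section we pin $\cp,\cq,\ccr,\cs$ at $(0,0),(1,0),(1,1),(0,1)$, and we put the interior vertex $i$ at a point $(x_i,y_i)$ whose coordinates are indeterminates. Let $d_j\in\Z[x_1,y_1,\dots,x_k,y_k]$ be twice the area of $\Delta_j$. Take one more indeterminate $z$, and set $\ell_v=z+x_v$ for every vertex $v$, corners included.

\begin{lem}\label{lem:telescope}
We have
$$\sum_{\Delta_j=uvw}\frac{d_j}{\ell_u\ell_v\ell_w}=\frac1{z^2}-\frac1{(z+1)^2}.$$
\end{lem}

\begin{proof}
Replacing each $x$ by the corresponding $\ell$ does not change the right side of \eqref{eq:area}. Therefore
$$\frac{d_j}{\ell_u\ell_v\ell_w}=\frac{y_u-y_v}{\ell_u\ell_v}+\frac{y_v-y_w}{\ell_v\ell_w}+\frac{y_w-y_u}{\ell_w\ell_u}.$$
Each term belongs to an oriented edge and changes sign when the edge is reversed. By \eqref{eq:boundary}, only the four sides of the square survive the summation. The horizontal sides give $0$, the side $\cs\cp$ gives $1/z^2$, and the side $\cq\ccr$ gives $-1/(z+1)^2$.
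\end{proof}

For real triangles the lemma is the additivity of $\iint 2(z+x)^{-3}\,dx\,dy$.

For $\lambda\in\Z_{\ge0}^k$ write $x^\lambda=x_1^{\lambda_1}\cdots x_k^{\lambda_k}$, and let $\one_J$ be the indicator vector of a set $J\subseteq\{1,\dots,k\}$. Put
$$P=\prod_{i=1}^k(z+x_i)=\sum_{m=0}^k c_mz^{k-m},\qquad\text{so that}\qquad c_m=\sum_{|J|=m}x^{\one_J}.$$

\begin{lem}\label{lem:symmetric}
We have $\sum d_j=2$. Moreover each $c_m$, including $c_0=1$, is an integer combination of the products $d_jx^{\one_J}$.
\end{lem}

\begin{proof}
Multiply Lemma \ref{lem:telescope} by the product of all the $\ell_v$, which is $z^2(z+1)^2P$:
$$(2z+1)P=\sum_j d_j\prod_{v\notin\Delta_j}\ell_v.$$
The coefficients of $z^{k+1}$ give $\sum d_j=2$. Subtracting $2zP=\sum_j d_jzP$ leaves
\begin{equation}\label{eq:key}
P=\sum_j d_j\Big(\prod_{v\notin\Delta_j}\ell_v-zP\Big).
\end{equation}
The expression in parentheses lies in $\Z[z,x_1,\dots,x_k]$ and has degree at most one in each $x_i$. Now compare coefficients of $z^{k-m}$.
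\end{proof}

\section{Monsky Theorems}\label{sec:monsky}

\subsection{Honest triangulations}\label{sec:+}

Keep the notation of Section \ref{sec:area}. Let $B$ be the set of monomials $x^\lambda$ with all exponents in $\{0,\dots,k\}$, and let $M$ be the additive group generated by the products $d_jb$ with $b\in B$.

\begin{lem}\label{lem:pigeon}
Every monomial of $B$ lies in $M$.
\end{lem}

\begin{proof}
Let $x^\lambda\in B$. We induct on $|\lambda|^2=\sum\lambda_i^2$. The $k$ exponents miss at least one of the $k+1$ values $0,\dots,k$, say $h$. Put $J=\{i:\lambda_i>h\}$ and $\mu=\lambda-\one_J$. Then
\begin{equation}\label{eq:gap}
h\le\mu_i\le k-1\quad\text{for }i\in J,\qquad 0\le\mu_i\le h-1\quad\text{for }i\notin J.
\end{equation}
In particular $x^{\mu+\one_K}\in B$ for every set $K$. So Lemma \ref{lem:symmetric} shows that $M$ contains
$$x^\mu c_{|J|}=\sum_{|K|=|J|}x^{\mu+\one_K}.$$
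The term with $K=J$ is $x^\lambda$. Now $|\mu+\one_K|^2=|\mu|^2+|K|+2\sum_{i\in K}\mu_i$, and by \eqref{eq:gap} this is strictly smaller for every other term. Those terms lie in $M$ by induction, and hence so does $x^\lambda$.
\end{proof}

We now free the corners. Let $S$ be the field of rational functions over $\Q$ in the coordinates of all vertices other than $\ccr$, and place $\ccr$ at $\cq+\cs-\cp$. Let $Z_j\in S$ be the quadratic polynomial giving the area of $\Delta_j$, and let $\sigma=\sum Z_j$.

\begin{thm}[Monsky+]\label{thm:+}
Let $T$ be a triangulation of a square with $k$ interior vertices and $n$ triangles, and let $e=(k+1)^k$. There is an $e\times e$ matrix $\Lambda$ of linear forms in $\Z[A_1,\dots,A_n]$ such that $\sigma/2$ is an eigenvalue of $\Lambda(Z_1,\dots,Z_n)$. Consequently there is a homogeneous $f_T\in\Z[A_1,\dots,A_n]$ of degree $e$ with
$$2f_T(Z_1,\dots,Z_n)=\sigma^e\quad\text{in }S.$$
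\end{thm}

\begin{proof}
List the $e$ monomials of $B$ in a column vector $\mathbf b$. Lemma \ref{lem:pigeon} says that $\mathbf b=\Lambda(d_1,\dots,d_n)\,\mathbf b$ for some matrix $\Lambda$ of integer linear forms. Since $\mathbf b\neq0$, we get the polynomial identity
\begin{equation}\label{eq:det}
\det\big(I-\Lambda(d_1,\dots,d_n)\big)=0.
\end{equation}

Let $\delta\in S$ be the area of the parallelogram $\cp\cq\ccr\cs$, which is not zero. The affine map of $S^2$ taking this parallelogram to the unit square divides all areas by $\delta$. Substituting the images of the interior vertices for the points $(x_i,y_i)$ therefore turns $d_j$ into $2Z_j/\delta$. The identity $\sum d_j=2$ becomes $\sigma=\delta$, and then \eqref{eq:det} becomes
$$\det\big(\sigma I-2\Lambda(Z_1,\dots,Z_n)\big)=0.$$

Finally, put $\Sigma=A_1+\dots+A_n$. The polynomial $\det(\Sigma I-2\Lambda)$ is congruent to $\Sigma^e$ modulo $2$, so
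$$f_T=\tfrac12\big(\Sigma^e-\det(\Sigma I-2\Lambda)\big)$$
has integer coefficients. It is homogeneous of degree $e$, and $2f_T(Z_1,\dots,Z_n)=\sigma^e$.
\end{proof}

\begin{example}[cf.~Example \ref{ex:1}]
Here $k=1$ and $B=\{1,x\}$. The two coefficients of \eqref{eq:key} read $1=(d_1+d_3+2d_4)-(d_1+d_2+d_3+d_4)x$ and $x=d_4$. Thus
$$\Lambda=\begin{pmatrix}A_1+A_3+2A_4&-\Sigma\\A_4&0\end{pmatrix},\qquad \det(\Sigma I-2\Lambda)=\Sigma^2-2\Sigma(A_1+A_3),$$
and $f_T=\Sigma\cdot(A_1+A_3)$. Up to the factor $\Sigma$, which equals $1$ on the unit square, this is the relation we began with.
\end{example}

\begin{remark}
Here is how the steps compare with the classical ones. Given an ultranorm on a field containing the coordinates, extend it to polynomials in $z$ by taking the largest norm of a coefficient. By Gauss's lemma this is multiplicative. Each $\ell_v$ has norm at least $1$, and the right side of Lemma \ref{lem:telescope} has norm $1$, so some $d_j$ has norm at least $1$. That is the conclusion usually drawn from the coloring and Sperner's lemma. Lemma \ref{lem:pigeon} and the determinant then make the ultranorm unnecessary.
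\end{remark}

\subsection{Constraints}

As in \cite{AP}, constraints are handled by setting variables to zero.

\begin{thm}[Monsky++]\label{thm:++}
Let $\T=(T,\CC)$ be a constrained triangulation. Let $f_T$ be any homogeneous integer polynomial with $2f_T(Z_1,\dots,Z_n)=\sigma^e$, and obtain $f_\T$ from it by setting the variables of the dead triangles to zero. In every drawing of $\T$, over any field of characteristic zero, the areas $W_1,\dots,W_m$ of the living triangles satisfy
$$2f_\T(W_1,\dots,W_m)=(W_1+\dots+W_m)^e.$$
\end{thm}

\begin{proof}
The relation for $f_T$ is an identity of polynomials over $\Q$, so we may evaluate it at the drawing. The dead triangles then have area zero.
\end{proof}

The version in \cite{AP} concerns the areas as rational functions of the parameters of a family of drawings. It is the case in which the field is the field of rational functions in those parameters.

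A \emph{generalized dissection} of a parallelogram $\square$ consists of oriented triangles and \emph{flat} polygons (polygons with distinct collinear vertices), whose abstract copies glue to an oriented disk bounded by $\square$. The further conditions imposed in \cite{AP} do not matter here. A \emph{deformation} moves the vertices in any way that keeps the flat polygons flat and the boundary a parallelogram.

\begin{cor}
For every classical or generalized dissection of a parallelogram $\square$, there is a homogeneous integer polynomial $f$, of some degree $e$, such that the areas $a_j$ of the triangles satisfy $2f(a_1,\dots,a_m)=\Area(\square)^e$. The same relation holds in every deformation of the dissection.
\end{cor}

\begin{proof}
In a generalized dissection, cut each flat polygon into triangles by diagonals from one vertex. Then \eqref{eq:boundary} holds, and the new triangles have area zero in every deformation. Apply Theorem \ref{thm:+}, recalling from its proof that $\sigma=\Area(\square)$, and set the new variables to zero.

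In a classical dissection, orient the triangles counterclockwise. Whenever a side of a triangle or of $\square$ has vertices in its interior, add the flat polygon formed by that side and the path along it through those vertices. Orient it so that it replaces the side by the path in the case of a triangle, and the path by the side in the case of $\square$. Inside $\square$, each segment between consecutive vertices now occurs once in each direction. So the boundaries add up to the right side of \eqref{eq:boundary}, and we finish as before.
\end{proof}

In particular we have proved Monsky's original theorem.

\subsection{Trapezoids}

The same matrix gives the stronger Theorem 1+ of \cite{APint}. In Section \ref{sec:area}, pin $\ccr$ at $(1,t)$ instead of $(1,1)$, with $t$ an indeterminate. The sum in Lemma \ref{lem:telescope} becomes
$$\frac1{z^2}-\frac t{(z+1)^2}+\frac{t-1}{z(z+1)}=\frac{(1+t)z+1}{z^2(z+1)^2}.$$
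Hence $\sum d_j=1+t$, and \eqref{eq:key} is unchanged. So is \eqref{eq:det}. After an affine change of coordinates, it says that when $\cq\ccr$ is parallel to $\cp\cs$, the area of $\cp\cq\cs$ is an eigenvalue of $\Lambda(Z_1,\dots,Z_n)$. That area is therefore integral over $\Z[Z_1,\dots,Z_n]$.

\section{The space of drawings}

Let $\dot X$ be the variety of drawings of $\T$ over $\C$. A drawing is \emph{generic} if it is injective, the parallelogram and the living triangles are non-degenerate, and distinct constraints that share a vertex lie on distinct lines. The generic drawings form a Zariski open set $G\subseteq\dot X$, whose closure is the deformation space $X$. We call $\T$ \emph{drawable} if $G$ is not empty. In that case two constraints share at most one vertex, and no constraint contains three corners.

\begin{thm}[\cite{AP}]\label{thm:X}
If $\T$ is drawable, then $X$ is an irreducible rational variety and is a component of $\dot X$.
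\end{thm}

We follow the plan of \cite{AP}, which is to draw the vertices one at a time in a good order. The count that produces the order is shorter here. We apply it to an auxiliary graph, since the vertices of a constraint need not be adjacent in $T$.

\begin{lem}\label{lem:order}
Let $\T$ be drawable, let $W$ be a non-empty set of interior vertices, and let $W^+$ be $W$ together with the corners. Call a constraint \emph{heavy} if it has at least three vertices in $W^+$. Then some vertex of $W$ lies in at most two heavy constraints.
\end{lem}

\begin{proof}
For each heavy constraint $C$, take a spanning tree of the dual graph of its triangles, and add one branch ending at each vertex of $C\cap W^+$. These trees meet only at vertices of $T$. Walking closely around a tree, and touching it only at those vertices, gives a cycle through $C\cap W^+$. Together the cycles form a plane graph on $W^+$. It is simple because two constraints share at most one vertex.

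Let $w=|W|$. Suppose the graph has $a$ edges within $W$ and $b$ edges from $W$ to the corners. Euler's formula gives $a\le3w-3$. Applied to these $a+b$ edges together with the four sides of the square, it gives $a+b+4\le3(w+4)-6$. Adding, we find $2a+b<6w$. So some vertex of $W$ has valence less than $6$, and it lies on at most two of the cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
Order the vertices with the corners first, choosing the interior vertices from last to first by Lemma \ref{lem:order}. Each interior vertex $v$ then lies in at most two constraints that contain two earlier vertices.

Place $\cp,\cq,\cs$ freely, which determines $\ccr$, and continue in order. If $v$ lies in no such constraint, place it freely. If it lies in one, whose first two vertices are $u$ and $u'$, put it at $u+t(u'-u)$ for a new parameter $t$. If it lies in two, put it at the intersection of the lines through their first two vertices. This defines a regular map $g:\Omega\to\dot X$, where $\Omega$ is the Zariski open set of parameters for which each of these intersections is of two well-defined, non-parallel lines.

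In a generic drawing the points $u,u'$ are distinct, and two such lines through $v$ are distinct. So the drawing comes from a unique point of $\Omega$, which depends regularly on it. Thus $G$ is isomorphic to $g^{-1}(G)$, a non-empty open subset of an affine space. Its closure $X$ is irreducible and rational, and it is a component of $\dot X$ because $G$ is open.
\end{proof}

\section{Mod 2}

Let $\T$ be drawable. By Theorem \ref{thm:X} and its proof, the areas of the living triangles, taken over $X$, sweep out a dense subset of an irreducible cone defined over $\Q$. If this cone is a hypersurface, its equation $p$, scaled to have coprime integer coefficients, is the \emph{area polynomial} of \cite{triangles1,AP}. Let $\Sigma$ now denote the sum of the living variables. The following deduction is the one given in \cite{AP}.

\begin{cor}
The area polynomial satisfies $p\equiv\Sigma^{\deg p}\pmod 2$.
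\end{cor}

\begin{proof}
By Theorem \ref{thm:++}, $p$ divides $\Sigma^e-2f_\T$ over $\Q$, hence over $\Z$ by Gauss's lemma. Modulo $2$ it is therefore a divisor of $\Sigma^e$, homogeneous of degree $\deg p$. Unique factorization finishes the proof.
\end{proof}

It follows that $\frac12(\Sigma^{\deg p}\pm p)$ can serve as $f_\T$, so the exponent $(k+1)^k$ need not be the least possible. In Example \ref{ex:1}, for instance, the $1\times1$ matrix $(A_1+A_3)$ already has $\sigma/2$ as its eigenvalue.

\begin{question*}
How small can the matrix $\Lambda$ of Theorem \ref{thm:+} be made? Is a size exponential in $k$ always enough?
\end{question*}

\end{document}
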